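# Instrumental Variable Bounds on Variance Decompositions in Nonlinear Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** External instruments identify average causal effects of macroeconomic shocks even in nonlinear economies, but existing upper bounds on a shock's contribution to fluctuations rely on linearity. We derive bounds in a nonparametric model with any number of shocks, no invertibility, and non-classical measurement error. Under a relevance condition, we characterize the sharp identified set for the variance explained by the shock. It reduces to the interval of Plagborg-Møller and Wolf when local projections are linear. Under monotonicity, we bound the shock's total contribution, including all interactions with unobserved states, by a sum of absolute instrumental variable coefficients, with the best possible constant. For Gaussian data, the sum of squared standardized impulse responses is replaced by twice the sum of their absolute values. This change of order is unavoidable even if the entire distribution of the data is known.

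## 1 Introduction

External instruments (IVs, or proxies) appeal to macroeconomists because they require little knowledge of how the economy works. Local projections on an IV identify impulse responses without invertibility (Stock and Watson, 2018). They also keep a causal interpretation when the economy is nonlinear and the measurement error is non-classical (Kolesár and Plagborg-Møller, 2025).

Much less is known about how much a shock *matters*. Plagborg-Møller and Wolf (2022), henceforth PMW, show that a noisy IV bounds variance decompositions in a linear moving average model. Their upper bound is what allows a researcher to conclude that a shock is unimportant. That conclusion does not carry over to economies with regime switches, occasionally binding constraints, or financial amplification. A shock with a small average effect may have a large effect in states that the econometrician cannot see. In a probit regime model in Section 5, the linear upper bound is 2.5%, while the shock's total contribution is 18%.

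This paper gives bounds that do not require linearity. Outcomes are unknown functions of the histories of all shocks, and the IV is an unknown function of the shock of interest and noise. The linear variance decomposition then splits into two concepts. The *direct* contribution is the variance explained by the shock alone. The *total* contribution adds its interactions with everything else. We prove three main results.

First, under a nonparametric relevance condition, we find the sharp identified set for direct contributions, given the local projections and autocovariances. An operator that describes the reliability of the IV replaces the scalar signal-to-noise ratio of the linear model.

Second, if the sign of the response at each horizon does not depend on the state, we bound the total contribution. The bound uses ordinary local projections of the *signed square* of a forecast error, and its constant is best possible. In the regime model it equals 20%.

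Third, we determine what linearity buys when the data look exactly linear and Gaussian. Let $\rho_h$ be the correlation between an outcome at $t+h$ and the best predictor of the date-$t$ IV from all leads and lags of the macro variables. We obtain the following upper bounds on the shock's share of the unconditional variance.

| Restriction | Direct share | Total share |
|---|---|---|
| Linearity (PMW) | $\sum_h\rho_h^2$ | $\sum_h\rho_h^2$ |
| Relevance | $\sum_h\rho_h^2$ | $1$ |
| Monotone responses and IV | $\pi(\sum_h\lvert\rho_h\rvert)^2$ | $2\sum_h\lvert\rho_h\rvert$ |
| None | $1$ | $1$ |

The constant 2 cannot be lowered below $4\sqrt2/\pi\approx1.80$, even when the shock is observed. Indeed, a monotone economy can have exactly the same distribution as a linear one in which the shock explains almost nothing, and yet owe almost all of its variance to that shock.

**Literature.** Our two concepts are the lower and upper indices of Sobol' (1993). Isakin and Ngo (2020) compute variance decompositions in fully specified nonlinear macro models, and Gorodnichenko and Lee (2020) estimate linear ones from observed shocks. With observed treatments, Gao and Zhao (2024) identify total indices under comonotonicity, and Lei et al. (2026) bound them without it. Under the monotone response assumption of Manski (1997), Nutz and Wang (2022) obtain the sharp bound on the variance of the effect of one observed binary treatment. We face a whole sequence of treatments, none of which is observed.

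Several ingredients are borrowed. PMW introduced the use of macro observables to bound the strength of the IV, and our operator extends the matrix in their analysis of multiple shocks. Our relevance condition weakens completeness (Newey and Powell, 2003; Miao et al., 2018). The representation of a covariance as a weighted marginal effect is due to Yitzhaki (1996), and Kolesár and Plagborg-Møller (2025) develop it for proxies. The links between influences, correlations and isoperimetry for monotone functions are familiar in probability (Keller et al., 2012). Our extremal economies are assembled from the multishift coupling of Wilson (2000).

**Outline.** Section 2 sets up the model. Section 3 states the identification results, Section 4 discusses implementation, and Section 5 gives examples. Section 6 concludes. Proofs are in the Appendix.

## 2 Econometric framework

### 2.1 Model

We observe a vector $y_t$ of macro variables and a scalar IV $z_t$. The vector may include nonlinear transformations of the underlying series.

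**Assumption 1.** *For unknown measurable functions $G$ and $H$,*
$$y_t=G(\varepsilon_t,\varepsilon_{t-1},\dots;\xi_t,\xi_{t-1},\dots),\qquad z_t=H(\varepsilon_t,v_t).$$
*The scalar shock $\varepsilon_t$ and the noise $v_t$ are i.i.d. The other shocks $\xi_t$ are strictly stationary and of any dimension. The three processes are mutually independent, $y_t$ and $z_t$ have finite variances, and $E(z_t)=0$.*

This nests the Gaussian model of PMW, with $z_t$ their residualized IV. Stochastic volatility and time-varying parameters can enter through $G$. The IV may be censored, binary, or noisier for large shocks. The substantive restriction is that $H$ does not depend on the state of the economy.

### 2.2 Parameters of interest

For variable $i$ and horizon $\ell\in\{1,2,\dots,\infty\}$, the *direct* and *total* contributions of the shock are
$$V_{i,\ell}\equiv\operatorname{Var}\big(E[y_{i,t}\mid\{\varepsilon_{t-h}\}_{0\le h<\ell}]\big),\qquad T_{i,\ell}\equiv E\operatorname{Var}\big(y_{i,t}\mid\{\xi_s\},\{\varepsilon_{t-h}\}_{h\ge\ell}\big).$$
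Equivalently, $T_{i,\ell}=\frac12E(y_{i,t}-y_{i,t}')^2$, where $y_{i,t}'$ is the outcome after redrawing the last $\ell$ shocks of interest and holding everything else fixed. Dividing by a forecast or unconditional variance, both of which are identified, turns contributions into shares.

In a linear model, both contributions equal the sum of squared impulse responses. In general they bracket the reduction in mean squared forecast error from learning the last $\ell$ shocks. That reduction equals $V_{i,\ell}$ for a forecaster who knows nothing about the remaining shocks. By Jensen's inequality it rises with her information about them, and it equals $T_{i,\ell}$ when she knows them all. In particular, $T_{i,\ell}$ bounds the numerator of PMW's forecast variance ratio.

### 2.3 Identification problem

Assumption 1 alone gives no useful upper bound. Take a linear model driven by i.i.d. Gaussian $(\varepsilon_t,\xi_t)$. If we encode this pair as one real number and call it the shock, the data are unchanged and $V_{i,\infty}=\operatorname{Var}(y_{i,t})$. If we instead replace $\xi_t$ by $\operatorname{sign}(\varepsilon_t)\xi_t$ inside $G$, even the joint law of $(y,z,\varepsilon)$ is unchanged, and $T_{i,\infty}=\operatorname{Var}(y_{i,t})$.

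In the first example the IV is blind to features of the shock that matter. In the second the shock has effects of both signs that cancel. Our two identifying assumptions rule out these possibilities in turn.

## 3 Identification results

### 3.1 Static model

For intuition, let $y=G(\varepsilon,\xi)$ have mean zero, and suppose $E[y\mid z]=c\,\phi(z)$ for a vector $c$ and a scalar function $\phi$ with unit variance. If the IV is not blind to any relevant feature of the shock, then $E[y\mid\varepsilon]=c\,g(\varepsilon)$ for some $g$ with $E[g(\varepsilon)\mid z]=\phi(z)$. The unknown $\mu=\operatorname{Var}(g(\varepsilon))$ satisfies $\mu\ge1$ and $\mu cc'\preceq\operatorname{Var}(y)$. These inequalities bound the direct contribution $\mu c_i^2$.

The total contribution is a second moment of an unobservable difference. Define the signed square $\Psi(x)\equiv x|x|$. Then
$$\tfrac12(a-b)^2\le|\Psi(a)-\Psi(b)|,\tag{1}$$
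because the integral of $2|x|$ over an interval of given length is smallest when the interval is centered at zero. Under monotonicity, the sign of $\Psi(y_i)-\Psi(y_i')$ is determined by which shock is larger. The expected absolute difference is therefore an *average* effect, which an IV can measure once its strength is bounded from below.

### 3.2 Dynamic model: direct contribution

**Preliminaries.** Let $\mathcal E$ and $\mathcal Z$ be the Hilbert spaces of mean-zero, square-integrable functions of $\varepsilon_0$ and of $z_0$. Define $K:\mathcal E\to\mathcal Z$ by $Kg=E[g(\varepsilon_0)\mid z_0]$. The orthogonal expansion of Hoeffding (1948) gives
$$E[y_{i,t}\mid\{\varepsilon_s\}]=Ey_{i,t}+\sum_Sf_{i,S}(\varepsilon_{t-S}),\qquad E[y_{i,t}\mid\{z_s\}]=Ey_{i,t}+\sum_Sr_{i,S}(z_{t-S}).$$
Here $S$ ranges over the finite nonempty sets of nonnegative lags, $f_{i,S}\in\mathcal E^{\otimes S}$, and $r_{i,S}\in\mathcal Z^{\otimes S}$. The $r_{i,S}$ are the components of the nonparametric local projection, so they are identified. Assumption 1 implies
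$$r_{i,S}=K^{\otimes S}f_{i,S},\qquad V_{i,\ell}=\sum_{S\subset[0,\ell)}\|f_{i,S}\|^2.\tag{2}$$

**Assumption 2 (Relevance).** *There is a closed subspace $\mathcal G\subset\mathcal E$ on which $K$ is injective, and $f_{i,S}\in\mathcal G^{\otimes S}$ for all $i$ and $S$.*

In a linear economy, $\mathcal G$ is spanned by the shock itself, and ordinary IV relevance suffices. In a polynomial economy of degree $d$, it suffices that the first $d$ centered powers of the shock have linearly independent regressions on the IV. If the IV is *complete*, meaning that $K$ is injective, the assumption holds for every $G$.

Let $A$ be a self-adjoint operator on $\mathcal Z$ with $0\preceq A\preceq I$. It represents a candidate reliability of the IV. For $r\in\mathcal Z^{\otimes S}$, set
$$\|r\|_A^2\equiv\sup_{\phi\in\mathcal Z^{\otimes S}}\big\{2\langle r,\phi\rangle-\langle\phi,A^{\otimes S}\phi\rangle\big\}=\big\langle r,(A^{\otimes S})^{-1}r\big\rangle,\tag{3}$$
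where the last expression is defined by the spectral theorem and may be infinite. It is finite exactly when $(A^{1/2})^{\otimes S}x=r$ has a solution. In that case it equals the squared norm of the minimum-norm solution, which we denote by $r^A$.

Call $A$ *admissible* if $\sum_S\|r_{i,S}\|_A^2<\infty$ for all $i$, and the attenuation-corrected process $y_{i,t}^A\equiv\sum_Sr_{i,S}^A(z_{t-S})$ satisfies
$$\operatorname{Var}\Big(\sum_ta_t'y_t^A\Big)\le\operatorname{Var}\Big(\sum_ta_t'y_t\Big)\quad\text{for all finitely supported }\{a_t\}.\tag{4}$$
Admissibility depends only on observable quantities.

**The identified set.**

**Proposition 1.** *Fix the law of $z_t$, the local projection $\{r_{i,S}\}$, and the mean and autocovariances of $y_t$, as generated by a model satisfying Assumption 1. An array $\{V_{i,\ell}\}$ is produced by some model that matches these objects and satisfies Assumptions 1 and 2 if and only if, for some admissible $A$,*
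$$V_{i,\ell}=\sum_{S\subset[0,\ell)}\|r_{i,S}\|_A^2\quad\text{for all }i,\ell.$$
*For each $(i,\ell)$, the identified set is an interval whose lower endpoint is attained at $A=I$.*

The same operator must serve all variables, horizons and interactions. This is the source of the upper bound. The set has a closed form when one transformation of the IV suffices.

**Corollary 1.** *Suppose $r_{i,S}=c_{i,S}\,\phi^{\otimes S}$, where $\|\phi\|=1$ and the scalars $c_{i,S}$ are not all zero. Let $\Gamma$ be the autocovariance function of $y_t$, and $\Gamma_k$ that of the terms of the local projection with $|S|=k$. Let $\bar\mu$ be the largest $\mu\ge1$ for which $\Gamma-\sum_k\mu^k\Gamma_k$ is positive semidefinite. Then the identified set for $V_{i,\ell}$ is*
$$\Big[\sum_{S\subset[0,\ell)}c_{i,S}^2\ ,\ \sum_{S\subset[0,\ell)}\bar\mu^{|S|}c_{i,S}^2\Big].$$

Suppose in particular that the local projection is linear in the IV, and that the spectral density of the data is continuous with $s_y$ positive definite. The constraint reads $s_y\succeq2\pi\mu\,s_{yz}s_{yz}^*/\operatorname{Var}(z_t)$ at all frequencies, so
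$$\operatorname{Var}(z_t)/\bar\mu=2\pi\sup_\omega s_{yz}(\omega)^*s_y(\omega)^{-1}s_{yz}(\omega).$$
This is exactly the sharp bound of PMW. For direct contributions, their structural linearity can thus be replaced by relevance and the linearity of an observable regression.

**Point identification.** An explicit upper bound is available for any local projection.

**Corollary 2.** *Let Assumptions 1 and 2 hold. Define the self-adjoint operator $B$ by letting $\langle\phi,B\phi\rangle$ be the variance of the linear projection of $\phi(z_0)$ on all leads and lags of $y_t$. Then*
$$V_{i,\ell}\le\sum_{S\subset[0,\ell)}\|r_{i,S}\|_B^2,$$
*with equality if those leads and lags span $\mathcal G$. If the IV is complete, the linear projection may be replaced by the conditional expectation. Equality then holds whenever $\varepsilon_0$ is a function of the path of $y_t$.*

### 3.3 Dynamic model: total contribution

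We now drop Assumption 2. Fix a variable $i$ and a horizon $\ell$.

**Assumption 3 (Monotonicity).** *$E[z_t\mid\varepsilon_t]$ is nondecreasing in $\varepsilon_t$. For each $h<\ell$, the function $G_i$ is either nondecreasing in $\varepsilon_{t-h}$ for all values of its other arguments, or nonincreasing for all of them.*

The directions need not be known and may differ across horizons. The size of each response may depend on the state in any way. The other observables are unrestricted.

Let $z_t^\dagger$ be the conditional expectation of $z_t$ given any chosen functions of the path of $y$ and of $\{z_s\}_{s\ne t}$. Assume it is not identically zero. With $Q^\dagger$ its quantile function, define
$$L(u)\equiv\int_u^1Q^\dagger(p)\,dp,\qquad\kappa\equiv\sup_{0<u<1}\frac{2u(1-u)}{L(u)}.$$
Since $L$ is concave and vanishes at both endpoints, $\kappa\le1/L(1/2)<\infty$. Finally, let $e_h\equiv y_{i,t}-b_h$, where the forecast $b_h$ is any function of data dated before $t-h$ such that $E[e_h^2(1+|z_{t-h}|)]<\infty$.

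**Proposition 2.**

*(a) Under Assumptions 1 and 3,*
$$T_{i,\ell}\le\kappa\sum_{h<\ell}\big|\operatorname{Cov}(e_h|e_h|,\,z_{t-h})\big|.\tag{5}$$

*(b) The constant is best possible for every joint law of $(z_t,z_t^\dagger)$. Specifically, let $\ell<\infty$, $u\in(0,1)$ and $\sigma>0$, and take numbers $c_h$ with $\sum_{h<\ell}|c_h|\le2\sigma^2L(u)$. There is a model satisfying Assumptions 1 and 3 with that joint law, $|y_{i,t}|=\sigma$, $\operatorname{Cov}(y_{i,t}|y_{i,t}|,z_{t-h})=c_h$, and*
$$T_{i,\ell}=\frac{2u(1-u)}{L(u)}\sum_{h<\ell}|c_h|.$$

The right side of (5) is identified. It requires no model of the states with which the shock interacts, and no knowledge of the measurement error.

### 3.4 Gaussian data: what linearity buys

Suppose the observed process is Gaussian, although the economy need not be linear. Take $z_t^\dagger=E[z_t\mid\{y_s\}]$, with standard deviation $\underline\alpha>0$, and put
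$$\bar\Theta_h\equiv\operatorname{Cov}(y_{i,t},z_{t-h})/\underline\alpha.$$
The upper bound that PMW use in practice is $\sum_{h<\ell}\bar\Theta_h^2$. Let $b_h$ be the optimal forecast, and $\sigma_h$ the standard deviation of $e_h$. Then (5) becomes
$$T_{i,\ell}\le2\sum_{h<\ell}\sigma_h|\bar\Theta_h|.\tag{6}$$
For the direct contribution, monotonicity preserves the quadratic order.

**Proposition 3.** *Let the data be Gaussian and let Assumptions 1 and 3 hold. Suppose the conditional law of $z_t$ is stochastically nondecreasing in $\varepsilon_t$. Then, for every set of lags $S\subset[0,\ell)$,*
$$\operatorname{Var}\big(E[y_{i,t}\mid\varepsilon_{t-S}]\big)\le\pi\Big(\sum_{h\in S}|\bar\Theta_h|\Big)^2.$$

Applied one lag at a time, this gives $\sum_{h<\ell}\operatorname{Var}(E[y_{i,t}\mid\varepsilon_{t-h}])\le\pi\sum_{h<\ell}\bar\Theta_h^2$. The sum of mean squared nonlinear impulse responses is thus at most $\pi$ times the PMW bound, without Assumption 2.

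For the total contribution, no quadratic bound exists. Consider a linear Gaussian model
$$y_t=\sum_{h\ge0}\Theta_h\varepsilon_{t-h}+\eta_t+\tau n_t\mathbf e_i,\qquad z_t=\alpha\varepsilon_t+\sigma_vv_t,$$
with $\alpha,\tau>0$. Here $\varepsilon_t,v_t,n_t$ are independent standard normal white noises, $\eta_t$ is an independent stationary Gaussian process, and $\mathbf e_i$ is the $i$-th unit vector. A term $\tau n_t$ can be split off whenever the spectrum of the other shocks' contribution is uniformly positive definite.

Fix $\ell<\infty$ and write $\Lambda\equiv\sum_{h<\ell}|\Theta_{i,h}|>0$ and $V\equiv\sum_{h<\ell}\Theta_{i,h}^2$. Let $\bar T$ be the supremum of $T_{i,\ell}$ over all models that satisfy Assumptions 1–3 and generate *the same joint law of the processes $(y,z,\varepsilon)$*.

**Proposition 4.** *Let $k\equiv4\sqrt2/\pi$.*

*(a) For a universal constant $C$,*
$$\frac{k\,\tau\Lambda}{1+C\big(\sqrt{\Lambda/\tau}+\Lambda/\tau\big)}\le\bar T\le k\sum_{h<\ell}\sigma_h|\Theta_{i,h}|.$$

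*(b) For each $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, such that $\bar T\ge V+(1-\delta)\tau^2$ whenever $\Lambda^2\ge C_\delta(\tau^2+V)$.*

The constants do not depend on the horizon or on the shape of the response. Suppose $\eta_{i,t}=0$ and the response ends before horizon $\ell$. Then the two sides of (a) agree to first order as $\Lambda/\tau\to0$. If also $\underline\alpha=\alpha$, then in this limit the full distribution can improve (6) by no more than the factor $k/2\approx0.90$.

For (b), take $\tau=1$ and $\Theta_{i,h}=\ell^{-3/4}$ for $h<\ell$. As $\ell\to\infty$, the linear share tends to zero while the largest total share tends to one.

## 4 Practical implementation

A simple version of (5) needs only two-stage least squares. Let $x_t$ be a binary function of the macro data with mean one half, such as an indicator that the policy rate innovation exceeds its median. For $z_t^\dagger=E[z_t\mid x_t]$, the function $L$ is tent-shaped and $\kappa=1/|\operatorname{Cov}(x_t,z_t)|$. This yields the following procedure.

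1. For each $h<\ell$, form an error in forecasting $y_{i,t+h}$ from data dated before $t$.
2. Regress its signed square on a constant and $x_t$, instrumenting $x_t$ with $z_t$. Call the population slope $\beta_h$.
3. Conclude that $T_{i,\ell}\le\sum_{h<\ell}|\beta_h|$.

The forecasts need not be correctly specified. Maximizing $\sum_h|\beta_h|$ over any joint confidence set for these slopes gives an upper confidence bound at the same level. A richer $z_t^\dagger$ weakly lowers $\kappa$.

The bound also applies to events. Let $y_{i,t}=\pm1$ indicate a recession and take $b_h=0$. Then the probability that redrawing the last $\ell$ shocks would change the recession status is at most $\kappa\sum_{h<\ell}|\operatorname{Cov}(1\{y_{i,t}=1\},z_{t-h})|$.

## 5 Analytical illustrations

In both examples all disturbances are independent standard normals, $0<b<1$, and $z_t=\rho\varepsilon_t+\sqrt{1-\rho^2}\,v_t$ with $\rho>0$.

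### 5.1 Regime switches

Let $y_{1,t}=\operatorname{sign}(b\varepsilon_t+\sqrt{1-b^2}\,\xi_t)$ and $y_{2,t}=\varepsilon_t$. The linear upper bound for $y_{1,t}$ is $2b^2/\pi$. The arcsine formula for Gaussian signs gives $T_{1,1}=(2/\pi)\arccos(1-b^2)$, and (5) gives $T_{1,1}\le b$.

At $b=0.2$ these three numbers are $0.025$, $0.181$ and $0.200$. The shock switches the regime with probability of order $b$, and each switch has size of order one. Squaring the average effect counts this small probability twice.

### 5.2 Interactions over time

Let
$$y_{1,t}=b\varepsilon_t\varepsilon_{t-1}+\sqrt{1-b^2}\,\xi_{1,t},\qquad y_{2,t}=R\varepsilon_t+\sqrt{1-R^2}\,\xi_{2,t},$$
with $0<R<1$. The shock is not recoverable, and $y_{1,t}$ is not monotone in it. The linear upper bound for $y_{1,t}$ is zero, although $V_{1,2}=b^2$.

Corollary 1 applies with $c_{1,\{0,1\}}=b\rho^2$ and $c_{2,\{0\}}=R\rho$. It gives the identified set $[b^2\rho^4,\ \min\{1,b^2/R^4\}]$. The upper endpoint approaches the truth as $y_{2,t}$ becomes informative, however noisy the IV is.

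## 6 Conclusion

External instruments bound the importance of shocks in nonlinear economies. Relevance delivers a sharp set for the direct contribution, and monotonicity delivers a bound on the total contribution. A small sum of squared impulse responses does not establish that a shock is unimportant overall. Under monotonicity, a small sum of absolute signed-square responses does.

The results have limits. Propositions 1 and 2 are sharp relative to the moments they use, and other features of the data may tighten them. Assumption 2 is untestable, and its upper bound can be trivial when each outcome loads on its own transformation of the IV. Bound (5) can exceed the outcome's variance when responses are persistent, which Proposition 4 shows to be unavoidable in general. We do not know whether the constant or the dependence on $S$ in Proposition 3 is optimal, and we have not developed nonparametric inference for Proposition 1.

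## Appendix

### A.1 Auxiliary lemmas

Write $\varepsilon_t=Q_\varepsilon(U_t)$, where $Q_\varepsilon$ is the quantile function of the shock and the $U_t$ are i.i.d. uniform and independent of $(\xi,v)$. Let $\Phi$ be the standard normal distribution function, and let $\chi$ be the length of a standard normal vector in $\mathbb R^3$.

**Lemma 1.** *Let $\lambda(z_t)$ be integrable, with $\bar\lambda(u)\equiv E[\lambda(z_t)\mid U_t=u]$ nondecreasing. Let $\psi\in[0,1]$ be a function of the path of $y$, of $\{z_s\}_{s\ne t}$, and of independent randomization, with $E\psi=1-u$. Then $E[\lambda(z_t)\psi]\le\int_u^1\bar\lambda$. The inequality reverses if $\bar\lambda$ is nonincreasing.*

*Proof.* Since $\psi$ does not involve $v_t$, we have $E[\lambda(z_t)\psi]=E[\bar\lambda(U_t)\psi]$. Now take expectations in
$$(\bar\lambda(U_t)-\bar\lambda(u))(1\{U_t>u\}-\psi)\ge0.$$
For the last claim, replace $\lambda$ by $-\lambda$. ∎

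**Lemma 2.** *(i) $\Phi(x)(1-\Phi(x))\le\frac14e^{-x^2/2}$. (ii) The product of $\chi$ and an independent uniform variable on $(-1,1)$ is standard normal.*

*Proof.* (i) The number $4\Phi(x)(1-\Phi(x))$ is the probability that a bivariate standard normal lies outside the square $[-|x|,|x|]^2$. The probability that it lies outside the inscribed disc is $e^{-x^2/2}$. (ii) One coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $(-1,1)$. ∎

The next lemma concerns Wilson's (2000) coupling. Let $s>0$ and $w=2s\chi$, and let $\zeta$ be an independent uniform variable on $(0,1)$. A *rounding map of scale $s$* is the random function
$$\mathcal R(x)\equiv w\big(\lfloor x/w+\zeta\rfloor-\zeta+\tfrac12\big).$$
With $\{\cdot\}$ denoting the fractional part, define
$$p(x)\equiv E\min\Big(1,\frac{x}{2\chi}\Big),\qquad q(x)\equiv E\Big[4\chi^2\Big\{\frac{x}{2\chi}\Big\}\Big(1-\Big\{\frac{x}{2\chi}\Big\}\Big)\Big].$$

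**Lemma 3.**

*(i) $\mathcal R$ is nondecreasing, and $\mathcal R(x)-x\sim N(0,s^2)$ for each $x$.*

*(ii) With $d=|x-x'|$ and $\Delta=|\mathcal R(x)-\mathcal R(x')|$,*
$$E\Delta=d,\qquad P(\Delta\ne0)=p(d/s),\qquad E\Delta^2=d^2+s^2q(d/s)\ge4\sqrt{2/\pi}\,sd.$$

*(iii) There is a constant $C_0$ with $p\le C_0q$. For each $\delta>0$ there is a constant $M_\delta$ with $q\ge2-\delta-M_\delta(1-p)$.*

*Proof.* (i) Monotonicity is clear. Given $w$, the error $\mathcal R(x)-x$ is uniform on $(-w/2,w/2)$. Apply Lemma 2(ii).

(ii) Given $w$, the ratio $\Delta/w$ equals $\lfloor d/w\rfloor$ plus a Bernoulli variable with mean $\{d/w\}$. This gives the three equalities. Since $\Delta/w$ is an integer, $E\Delta^2\ge E(w\Delta)=d\,Ew$, and $Ew=4\sqrt{2/\pi}\,s$.

(iii) Both functions are continuous and positive on $(0,\infty)$. As $x\to0$, dominated convergence gives $q(x)/x\to2E\chi$, while $p(x)/x\le E[1/(2\chi)]<\infty$. As $x\to\infty$, the Riemann–Lebesgue lemma gives $q(x)\to4E\chi^2/6=2$, because $1/\chi$ has a density. Hence $p/q$ is bounded.

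For the second claim, choose $x_\delta$ such that $q\ge2-\delta$ beyond it. Since $p$ is increasing and below one, $M_\delta=2/(1-p(x_\delta))$ works. ∎

### A.2 Proof of Proposition 1 and its corollaries

**Necessity.** Let $K_{\mathcal G}$ be the restriction of $K$ to $\mathcal G$, and put $A=K_{\mathcal G}K_{\mathcal G}^*$. Since $K$ is a contraction, $0\preceq A\preceq I$. By injectivity, the polar decomposition $K_{\mathcal G}=A^{1/2}O$ has an isometry $O$ from $\mathcal G$ onto $\overline{\operatorname{ran}}\,A$. By (2),
$$r_{i,S}=(A^{1/2})^{\otimes S}O^{\otimes S}f_{i,S}.$$
The vector $O^{\otimes S}f_{i,S}$ lies in $(\overline{\operatorname{ran}}\,A)^{\otimes S}$, which is the orthogonal complement of the kernel of $(A^{1/2})^{\otimes S}$. It therefore equals $r_{i,S}^A$.

Thus the $r_{i,S}^A$ have the same norms and inner products as the $f_{i,S}$. This gives the formula for $V_{i,\ell}$. Terms involving different sets of dates are orthogonal, so $y_t^A$ has the same autocovariances as $E[y_t\mid\{\varepsilon_s\}]$. Conditional expectation reduces variance, and (4) follows.

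**Sufficiency.** Let $A$ be admissible. Draw $z_t$ i.i.d. from the given law. Independently, draw i.i.d. isonormal processes $W_t$ on $\mathcal Z$, so that $W_t(\phi)$ is linear in $\phi$ and distributed $N(0,\|\phi\|^2)$. Each $W_t$ is determined by countably many normal variables. We can therefore encode $\varepsilon_t=(z_t,W_t)$ as a real number. Define
$$J\phi\equiv(A^{1/2}\phi)(z_0)+W_0\big((I-A)^{1/2}\phi\big).$$
Then $J:\mathcal Z\to\mathcal E$ is an isometry and $KJ=A^{1/2}$. Hence $K$ is injective on the closed subspace $\mathcal G=J(\overline{\operatorname{ran}}\,A)$. Set $f_{i,S}=J^{\otimes S}r_{i,S}^A\in\mathcal G^{\otimes S}$.

By (4), there is a stationary Gaussian process $\xi_t$, independent of $\varepsilon$, with mean $Ey_t$ and autocovariances equal to those of $y_t$ minus those of $y_t^A$. The model
$$y_{i,t}=\sum_Sf_{i,S}(\varepsilon_{t-S})+\xi_{i,t}$$
satisfies Assumptions 1 and 2. Its local projection is the given one, since $K^{\otimes S}f_{i,S}=r_{i,S}$. Because $J$ is an isometry, it also has the required autocovariances and direct contributions.

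**Interval.** If $A\preceq A'$, then $A^{\otimes S}\preceq A'^{\otimes S}$, so (3) gives $\|r\|_{A'}\le\|r\|_A$. The left side of (4) is the sum of $\|\cdot\|_A^2$ over the Hoeffding components of $E[\sum_ta_t'y_t\mid\{z_s\}]$. Consequently, if $A$ is admissible, so is $A_\nu=(1-\nu)A+\nu I$ for $\nu\in[0,1]$.

By the spectral theorem and dominated convergence, $\sum_{S\subset[0,\ell)}\|r_{i,S}\|_{A_\nu}^2$ is continuous and nonincreasing in $\nu$. Finally, $I$ is always admissible, since $y_t^I$ is a centered conditional expectation of $y_t$. ∎

**Corollary 1.** Put $\mu=\|\phi\|_A^2\in[1,\infty]$. Then $\|\phi^{\otimes S}\|_A^2=\mu^{|S|}$, so admissibility requires $\mu<\infty$. In that case $r_{i,S}^A=c_{i,S}(\phi^A)^{\otimes S}$, and $y_t^A$ has autocovariance function $\sum_k\mu^k\Gamma_k$. Thus $A$ is admissible exactly when $\mu\le\bar\mu$. The maximum $\bar\mu$ is finite because some $c_{i,S}\ne0$, and it is attained by monotone convergence. Each $\mu\in[1,\bar\mu]$ arises from $A=I/\mu$. ∎

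**Corollary 2.** Take $A=K_{\mathcal G}K_{\mathcal G}^*$. The variables $\phi(z_0)$ and $(K_{\mathcal G}^*\phi)(\varepsilon_0)$ have the same covariance with each $y_{i,h}$. It equals $\langle\phi,Kf_{i,\{h\}}\rangle$ for $h\ge0$ and zero otherwise. Their linear projections therefore coincide, and
$$\langle\phi,B\phi\rangle\le\|K_{\mathcal G}^*\phi\|^2=\langle\phi,A\phi\rangle,$$
with equality if $\mathcal G$ is spanned. Now apply (3). Under completeness, take $\mathcal G=\mathcal E$ and repeat the argument using $E[\phi(z_0)\mid\{y_s\}]=E[(K^*\phi)(\varepsilon_0)\mid\{y_s\}]$. ∎

### A.3 Proof of Proposition 2

**Part (a).** The Efron–Stein (1981) inequality states that a square-integrable function $f$ of countably many independent variables satisfies $\operatorname{Var}(f)\le\frac12\sum_hE(f-f^{(h)})^2$, where $f^{(h)}$ redraws the $h$-th variable. Apply it conditionally on $\xi$ and on the shocks at lags $\ell$ and beyond. Redrawing $U_{t-h}$ leaves $b_h$ unchanged, so (1) gives
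$$T_{i,\ell}\le\sum_{h<\ell}E\big|\Psi(e_h)-\Psi(e_h^{(h)})\big|.$$
Let $U$ and $U'$ be the original and redrawn values of $U_{t-h}$, and put $F_h(u)=E[\Psi(e_h)\mid U_{t-h}=u]$. By Assumption 3, $F_h$ is monotone. Moreover, given $(U,U')$, the difference above has only one sign. Hence
$$T_{i,\ell}\le\sum_{h<\ell}E|F_h(U)-F_h(U')|.\tag{7}$$

Changing its sign if needed, take $F_h$ nondecreasing and right-continuous. On $\{U'<U\}$ we have $F_h(U)-F_h(U')=\int1\{U'<u\le U\}\,dF_h(u)$. Tonelli's theorem gives
$$E|F_h(U)-F_h(U')|=\int2u(1-u)\,dF_h(u).$$
Let $m(u)=E[z_t\mid U_t=u]$ and $L_m(u)=\int_u^1m$. The function $m$ is nondecreasing and integrates to zero. Given $U$, the variables $e_h$ and $z_{t-h}$ are independent. A second use of Tonelli's theorem therefore gives
$$\big|\operatorname{Cov}(\Psi(e_h),z_{t-h})\big|=E\big[(F_h(U)-F_h(U'))(m(U)-m(U'))1\{U'<U\}\big]=\int L_m(u)\,dF_h(u).$$
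Apply Lemma 1 with $\lambda(z)=z$, letting $\psi$ indicate the top $1-u$ fraction of $z_t^\dagger$, with ties broken at random. This gives $L(u)\le L_m(u)$. Hence $2u(1-u)\le\kappa L_m(u)$, and (5) follows.

**Part (b).** Let $\varepsilon_t=U_t$, and let a second observable equal $Q^\dagger(U_t)$. Use $v_t$ to draw $z_t$ from its prescribed conditional law given $z_t^\dagger=Q^\dagger(U_t)$. Then $m=Q^\dagger$ is nondecreasing, and the conditional expectation of $z_t$ given all other data is $Q^\dagger(U_t)$.

Let the i.i.d. shock $\xi_t$ select lag $h$ with probability $\pi_h=|c_h|/(2\sigma^2L(u))$, in which case
$$y_{i,t}=\sigma\operatorname{sign}(c_h)\operatorname{sign}(U_{t-h}-u).$$
With the remaining probability, $y_{i,t}$ equals $\sigma$ times a fair sign contained in $\xi_t$. Assumption 3 holds, and
$$\operatorname{Cov}(\Psi(y_{i,t}),z_{t-h})=2\pi_h\sigma^2\operatorname{sign}(c_h)L(u)=c_h,\qquad T_{i,\ell}=4\sigma^2u(1-u)\sum_h\pi_h.$$
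This is the stated value. ∎

**Equation (6).** For Gaussian $z_t^\dagger$, we have $L(\Phi(x))=\underline\alpha\,\Phi'(x)$. Lemma 2(i), which holds with equality at zero, then gives $\kappa=\sqrt{\pi/2}/\underline\alpha$. Stein's lemma gives $\operatorname{Cov}(\Psi(e_h),z_{t-h})=2\sqrt{2/\pi}\,\sigma_h\underline\alpha\bar\Theta_h$. Substitute both into (5). ∎

### A.4 Proof of Proposition 3

By martingale convergence we may take $S$ finite. Normalize $\operatorname{Var}(z_t)=1$ and $Ey_{i,t}=0$. Let $o_h\in\{-1,1\}$ be the direction of the response at lag $h$, and put $X_h=o_h\Phi^{-1}(U_{t-h})$. Then $X=(X_h)_{h\in S}$ is standard normal, and $E[y_{i,t}\mid\varepsilon_{t-S}]=f(X)$ with $f$ nondecreasing in each coordinate. Write $\bar\Lambda=\sum_{h\in S}|\bar\Theta_h|$.

**Step 1: reweighting the IV.** Let $\lambda_\beta(z)=e^{\beta z-\beta^2/2}$. For $\beta>0$, the function $E[\lambda_\beta(z_t)\mid U_t=u]$ is nondecreasing. Lemma 1 with $\psi=1\{z_t^\dagger>\underline\alpha x\}$ gives
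$$E\big[\lambda_\beta(z_t)1\{\Phi^{-1}(U_t)>x\}\big]\ge1-\Phi(x-\underline\alpha\beta).$$
For $\beta<0$ the inequality reverses.

Now reweight the probability measure by $\prod_{h\in S}\lambda_{o_h\beta}(z_{t-h})$. The $X_h$ remain independent, and the conditional mean of $y_{i,t}$ given $X$ remains $f(X)$. Each $X_h$ stochastically dominates $N(\underline\alpha\beta,1)$ if $\beta>0$, and is dominated by it if $\beta<0$. By joint normality, the reweighted mean of $y_{i,t}$ is $\underline\alpha\beta\sum_ho_h\bar\Theta_h$. Taking $\beta=\pm s/\underline\alpha$, we obtain, under the original measure,
$$Ef(X+s\mathbf1)-Ef(X-s\mathbf1)\le2s\bar\Lambda\quad\text{for all }s>0.\tag{8}$$

**Step 2: isoperimetry.** The Gaussian isoperimetric inequality (Borell, 1975) states that if a set has standard normal probability $\Phi(x)$, its Euclidean $s$-neighborhood has probability at least $\Phi(x+s)$.

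Let $x_c=\Phi^{-1}(P(f(X)>c))$. If a point lies within distance $s$ of $\{f>c\}$, adding $s\mathbf1$ moves it into that set, by monotonicity. Thus $P(f(X+s\mathbf1)>c)\ge\Phi(x_c+s)$. The same argument for the complement gives $P(f(X-s\mathbf1)>c)\le\Phi(x_c-s)$. Integrating over $c$ and using (8),
$$\int\frac{\Phi(x_c+s)-\Phi(x_c-s)}{2s}\,dc\le\bar\Lambda.$$

**Step 3: averaging.** Average over $s$ distributed as $\chi$. By Lemma 2(ii), the integrand becomes the $N(0,2)$ density at $x_c$. Hence $\int e^{-x_c^2/4}\,dc\le2\sqrt\pi\,\bar\Lambda$. Minkowski's inequality and Lemma 2(i) now give
$$\sqrt{\operatorname{Var}f(X)}\le\int\sqrt{\Phi(x_c)(1-\Phi(x_c))}\,dc\le\tfrac12\int e^{-x_c^2/4}\,dc\le\sqrt\pi\,\bar\Lambda.\qquad∎$$

### A.5 Proof of Proposition 4

**Upper bound.** Since $F_h$ is monotone, the $h$-th term of (7) equals $2|E[\Psi(e_h)\operatorname{sign}(\varepsilon_{t-h}-\varepsilon')]|$, where $\varepsilon'$ is an independent copy of the shock. For standard normals $N,N'$ with correlation $\varrho\ge0$, integration in polar coordinates gives
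$$E[\Psi(N)\operatorname{sign}(N')]=\frac2\pi\Big(\arcsin\varrho+\varrho\sqrt{1-\varrho^2}\Big)\le\frac{4\varrho}\pi.$$
Here the correlation has absolute value $|\Theta_{i,h}|/(\sqrt2\sigma_h)$. The term is therefore at most $k\sigma_h|\Theta_{i,h}|$.

**Construction.** Fix a date $t$. List the nonzero $\Theta_{i,h}$ with $h<\ell$ as $\theta_1,\dots,\theta_n$, and the corresponding shocks $\varepsilon_{t-h}$ as $\epsilon_1,\dots,\epsilon_n$. Put $\omega_j=|\theta_j|/\Lambda$ and choose $\gamma\in(0,1]$.

Take independent rounding maps $\mathcal R_j$ of scales $s_j=\tau\sqrt{\gamma\omega_j}$. Take one more, $\mathcal R_*$, of scale $\tau\sqrt{1-\gamma}$, equal to the identity if $\gamma=1$. Define
$$X_0=0,\qquad X_j=\mathcal R_j(X_{j-1})+\theta_j\epsilon_j,\qquad Y_t=\mathcal R_*(X_n).$$
Draw new maps independently at every date, and include them among the other shocks.

By Lemma 3(i), each rounding error is normal with the stated variance, conditionally on $(\varepsilon,v,\eta)$ and all earlier maps. Thus $Y_t-\sum_j\theta_j\epsilon_j$ is i.i.d. $N(0,\tau^2)$ across dates and independent of $(\varepsilon,v,\eta)$. Replacing $\sum_j\theta_j\epsilon_j+\tau n_t$ by $Y_t$ in the equation for $y_{i,t}$ therefore preserves the law of $(y,z,\varepsilon)$.

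Assumption 2 holds because it depends only on that law. Assumption 3 holds because all the maps are nondecreasing. The total contribution in this model is $T=\frac12E(Y_t-Y_t')^2$, where primes denote the same maps applied to redrawn shocks.

**Two moment relations.** Let $d_j=|X_j-X_j'|$, $p_j=Ep(d_{j-1}/s_j)$ and $q_j=Eq(d_{j-1}/s_j)$. If $Z'$ is symmetric and independent of $Z$, then
$$E|Z+Z'|=E\max(|Z|,|Z'|)\ge E|Z|+P(Z=0)E|Z'|.$$
Use this with $Z=\mathcal R_j(X_{j-1})-\mathcal R_j(X_{j-1}')$ and $Z'=\theta_j(\epsilon_j-\epsilon_j')$. Lemma 3(ii) gives
$$Ed_j\ge Ed_{j-1}+\frac{2|\theta_j|}{\sqrt\pi}(1-p_j),\qquad Ed_j^2=Ed_{j-1}^2+s_j^2q_j+2\theta_j^2.$$
Sum over $j$, and write $\bar p=\sum_j\omega_jp_j$ and $\bar q=\sum_j\omega_jq_j$:
$$Ed_n\ge\frac{2\Lambda}{\sqrt\pi}(1-\bar p),\qquad Ed_n^2=2V+\gamma\tau^2\bar q.\tag{9}$$

**Lower bound in (a).** Apply Lemma 3(ii) to $\mathcal R_*$. Together with (9) and Lemma 3(iii), it gives
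$$2T\ge Ed_n^2\ge\gamma\tau^2\bar p/C_0,\qquad T\ge k\sqrt{1-\gamma}\,\tau\Lambda(1-\bar p).$$
Eliminating $\bar p$,
$$T\ge\frac{k\tau\Lambda}{(1-\gamma)^{-1/2}+2C_0k\Lambda/(\gamma\tau)}.$$
Set $x=\sqrt{\Lambda/\tau}$ and $\gamma=x/(1+x)$. The denominator becomes $\sqrt{1+x}+2C_0k\,x(1+x)$, which is at most $1+C(x+x^2)$ for $C=\frac12+2C_0k$.

**Part (b).** Take $\gamma=1$. Then
$$(Ed_n)^2\le Ed_n^2=2T\le2\operatorname{Var}(Y_t)=2(\tau^2+V).$$
By (9), $1-\bar p\le\sqrt{\pi(\tau^2+V)/2}\,/\Lambda$. With $C_\delta=\pi M_\delta^2/(2\delta^2)$, the hypothesis implies $M_\delta(1-\bar p)\le\delta$. Lemma 3(iii) then gives $\bar q\ge2-2\delta$, and
$$T=V+\tau^2\bar q/2\ge V+(1-\delta)\tau^2.\qquad∎$$
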